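\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}

\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}%
{\unskip\nobreak\hskip 1em plus 1fil\nobreak$\Box$
\parfillskip=0pt%
\endtrivlist}

\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\nxt}{\mathtt{next}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Dynamic Catalogs on a Tree:\\ Constant Time per Node with $O(\log\log n)$ Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every node $v$ of a tree of poly-logarithmic degree holds a dynamic set of integers $C(v)$. A multiple catalog searching query asks for the predecessor of a key in the union of the sets on a node-to-root path $\pi$. Let $t(n)\ge\log\log n$ bound the cost of searching one set. Nekrich (2010) obtained $O(t(n)+|\pi|)$ query time with $O(\log^{\eps}n)$ update time, and $O(t(n)+|\pi|\log\log\log n)$ query time with $O(\log\log n)$ update time.

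We show that no trade-off between these bounds is needed. We give a linear space data structure with $O(t(n)+|\pi|)$ query time and $O(\log\log n)$ amortized update time. As in the earlier work, the update time excludes one search for the position of the key. Range reporting on $\pi$ is supported within the same bounds, plus the size of the output. On a tree of arbitrary degree, we can search an arbitrary path in $O(\log n/\log\log n+|\pi|)$ time with the same space and update time.
\end{abstract}

\section{Introduction}
Many data structures distribute their elements among the nodes of a tree, and answer a query by looking for one key in all the sets on a path. Often only the best answer on the whole path matters. Nekrich~\cite{N10} formulated this task as follows. Each node $v$ of a fixed rooted tree $T$ has a \emph{catalog} $C(v)$, a set of integers that changes by insertions and deletions. A \emph{multiple catalog searching} query specifies a key $x$ and a path $\pi$; its answer is the largest $e\le x$ in $\bigcup_{v\in\pi}C(v)$. A \emph{multiple catalog reporting} query specifies a range $[x_1,x_2]$ and a path $\pi$; its answer consists of the sets $C(v)\cap[x_1,x_2]$, $v\in\pi$. We write $|\pi|$ for the number of nodes of $\pi$, $k$ for the total size of the reported sets, and $t(n)$ for the cost of a search in one catalog.

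\head{Previous and Related Work.}
Fractional cascading~\cite{CG86} finds the predecessor of $x$ in each catalog of $\pi$ in $O(t(n)+|\pi|)$ time when the catalogs are static. Its dynamic version~\cite{MN90} has $O(\log\log n)$ update time, but spends $O(\log\log n)$ time in every node of the path. Afshani~\cite{A21} proved that a super-constant overhead is unavoidable on a pointer machine.

For the union of the catalogs, Nekrich~\cite{N10} obtained a trade-off on trees of degree $\log^{O(1)}n$. Its two ends appear in the table below. His method asks one dynamic range reporting query in each node, and it inherits the trade-off of Mortensen, Pagh, and P\u{a}tra\c{s}cu~\cite{MPP05} for that problem. The authors of~\cite{MPP05} give evidence that their trade-off is optimal.

If the degree is constant, one can contract $\Theta(\log\log n)$ levels of the tree into a node and apply the generalized union-split-find structure of~\cite{M06,GK09}. This does not work for poly-logarithmic degree, which is the degree used to obtain paths of length $O(\log n/\log\log n)$. Searching on a node-to-root path is also a special case of vertical ray shooting among horizontal segments. For that problem Chan and Tsakalidis~\cite{CT18} achieve $O(\log n/\log\log n)$ expected query time with $O(\log^{1/2+\eps}n)$ update time. We know of no earlier improvement of the trade-off of~\cite{N10} for trees of poly-logarithmic degree.

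\head{Our Results.}
We achieve the best query time and the best update time of~\cite{N10} simultaneously. For node-to-root paths in a tree of degree $\log^{O(1)}n$, the bounds in linear space are as follows.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
 & Query time & Amortized update time\\ \hline
\cite{N10} & $O(t(n)+|\pi|)$ & $O(\log^{\eps}n)$\\
\cite{N10} & $O(t(n)+|\pi|\log\log\log n)$ & $O(\log\log n)$\\
Theorem~\ref{thm:search} & $O(t(n)+|\pi|)$ & $O(\log\log n)$\\ \hline
\end{tabular}
\end{center}
Reporting queries take $O(k)$ additional time (Theorem~\ref{thm:report}). In every row, an update of $C(v)$ receives the position of the key in an augmented catalog of $v$. Without this position our updates take $O(t(n))$ amortized time.

Both kinds of queries may also be asked on a path that does not contain the root. This adds at most $O(\log\log n\log\log\log n)$ to the time of the whole query. The searching structure of~\cite{N10} requires the path to end in the root. Finally, Theorem~\ref{thm:degree} removes the restriction on the degree: on any path of any tree, a search takes $O(\log n/\log\log n+|\pi|)$ time, and the update time remains $O(\log\log n)$.

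The term $|\pi|$ cannot be reduced in general. Catalogs of size at most one encode the marked ancestor problem, and with poly-logarithmic update time and word size that problem needs $\Omega(\log n/\log\log n)=\Omega(|\pi|)$ query time on complete trees of poly-logarithmic degree~\cite{AHR98}. For keys and words of $\Theta(\log n)$ bits, we obtain $O(\log\log n+|\pi|)$ query time and $O(\log\log n)$ expected amortized update time without being given any positions. In this setting a single catalog already needs $\Omega(\log\log n)$ time for the slower of its operations~\cite{PT14}. We do not know whether an update with a known position can be supported in $o(\log\log n)$ time.

\head{Model.}
We use the word RAM with multiplication and word size at least $\log n$, where $n=|T|+\sum_v|C(v)|$. Every key fits into a word. A set of $\log^{O(1)}n$ keys can be kept in a dynamic fusion tree, which uses linear space and supports updates, predecessor queries, and successor queries in $O(1)$ time~\cite{PT14}.

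Formally, $t(n)$ is the query time of any linear space predecessor structure with $\log^{O(1)}n$ amortized update time; if this time is below $\log\log n$, we set $t(n)=\log\log n$. One can take $t(n)=O(\sqrt{\log n/\log\log n})$ deterministically~\cite{AT07}, or $t(n)=O(\log\log n)$ for polynomially bounded keys if hashing is allowed~\cite{W83}. All other parts of our construction are deterministic and have worst-case query bounds.

\section{Main Idea}
As in~\cite{N10}, we cut the universe into blocks in every node, so that the blocks containing $x$ can be found in $O(1)$ time per node. The difficulty is that a block of $v$ may contain no element of $C(v)$. We give the blocks labels of $W=O(\log n)$ bits. It then remains to find, in each node of $\pi$, a non-empty block whose label lies in a certain interval $I$. This interval is the same for all nodes, and in each of them it contains few labels of non-empty blocks.

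Consider the binary trie on the labels. Let $\beta$ be the height at which a trie node is about as long as $I$. Let $\alpha_v$ be the height at which the ancestors of $I$ begin to contain many non-empty blocks of $v$. In the method of~\cite{MPP05}, an update leaves information at $O(\log W)$ heights, and a query has $O(\log W)$ heights at which it may look. The right height is determined by $\alpha_v$ and $\beta$. Finding it by binary search costs $O(\log\log\log n)$ time in every node.

We share this search among $\log W$ consecutive nodes of the path. If $\alpha_v$ never decreased on the way up, one scan of the $O(\log W)$ candidate heights would serve all of them. This monotonicity does not hold. However, by copying samples from each node to its children we obtain a weaker property: the number of samples below a fixed trie node $z$ grows by at most a poly-logarithmic factor $D$ from a child to its parent.

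Our scan never moves down the trie. When it meets a node $v$ for which the current trie node $z$ is too high, it uses a second structure. Suppose that $v$ has about $D^c$ samples below $z$. We keep a list of $O(D^c)$ labels, called a \emph{ruler}, that contains these samples. Rulers are linked by fractional cascading on pairs $(v,c)$. Since $c$ rises by at most one per step, its total variation along the path is linear, and the query can follow the rulers in $O(1)$ time per node on average.

A ruler is not much larger than its set of samples, so changes of the samples pay for its maintenance. Moreover, all rulers used by $v$ have only $D^{O(\log W)}$ points between two consecutive samples of $v$. An update can therefore make a block visible from all of them by writing to $O(\log W)$ further trie nodes. Bounding the cost of the whole path instead of the cost in each node is also the principle of the weighted telescoping search of Munro and Nekrich~\cite{MN19}, although we use no weights.

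\section{Multiple Catalog Searching}
\label{sec:search}
{\bf Overview.}
In this section every node of $T$ has at most $d=\log^{O(1)}n$ neighbors, $d\ge2$. Let $W$ be the smallest power of two that is at least $2\log n$, and set
\[
\delta=\log W,\qquad b_1=4(d+1),\qquad D=7b_1,\qquad K=D^2W^3 .
\]
Thus $\delta=\Theta(\log\log n)$, and the other parameters are poly-logarithmic. They stay fixed between global rebuildings.

We cut $T$ into \emph{clusters} by removing the edge above every node whose depth is a multiple of $\delta$. A path from a node to one of its ancestors is called \emph{vertical}. A vertical path inside a cluster has at most $\delta$ nodes.

We first describe the form of fractional cascading that we need, and then the sets and pointers stored in a node. Lemma~\ref{lem:cluster} shows how a cluster is searched in $O(\delta)$ time. The full search procedure and the analysis of updates follow.

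\head{Cascades.}
The following construction is a variant of those in~\cite{CG86,MN90,N10}. Let $G$ be a directed graph with in-degrees and out-degrees at most $\Delta$, and let $b=\log^{O(1)}n$ satisfy $b\ge4(\Delta+1)$. Every vertex $u$ has a dynamic set of integers $X(u)$, initially empty.

A \emph{cascade} on $G$ with parameter $b$ assigns to each $u$ a set $\partial(u)$ of \emph{separators}. They cut the line into half-open intervals $[s,s')$, the \emph{blocks} of $u$; the first and the last block are unbounded. The \emph{augmented catalog} $A(u)$ is the multiset that consists of $X(u)$ and a copy of $\partial(u')$ for every edge $u'\to u$. Its members are called \emph{entries}.

\begin{lemma}\label{lem:cascade}
A cascade can be maintained in linear space with the following guarantees.
\begin{enumerate}
\item[(a)] Each block of $u$ contains at most $6b$ entries of $A(u)$, and at least $b$ unless it is the only block. Each separator of $u$ is the value of a present or former entry of $A(u)$. Moreover, $|\partial(u)|\le|A(u)|/b$ and $\sum_u|A(u)|\le2\sum_u|X(u)|$.
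\item[(b)] Any $N$ updates of the sets $X(u)$ cause $O(N)$ updates of entries and $O(N/b)$ updates of separators. They take $O(N\log n)$ time. If the block of each updated element is given, they take $O(N+(N/b)(\Delta+1)\log n)$ time.
\item[(c)] Suppose that the block $B$ of $u$ containing $x$ is known. In $O(1)$ time we can find the predecessor and the successor of $x$ in $A(u)$ and in $X(u)\cap B$. If $u$ and $u'$ are joined in both directions, and we have a pointer to the first block of $u'$, we can also find the block of $u'$ containing $x$ in $O(1)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
The blocks of a vertex are kept in a linked list and in a balanced tree. A block has one fusion tree for all its values, and one for its entries from each source; a source is $X(u)$ or an in-neighbor of $u$. The sources present in the block are indexed by another fusion tree. Every entry points to its block, and every separator has an array of pointers to its copies.

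Pending updates of entries are processed one at a time, in the order of their creation. Thus a value never occurs more than $\Delta+1\le b/4$ times in $A(u)$. When a block violates the size bounds, we \emph{repair} it at once. A block with $6b+1$ entries is split at its median value. A block with $b-1$ entries is merged with an adjacent block, and the result is split at its median if it has more than $5b$ entries.

A repair changes at most two separators and creates at most $2\Delta$ pending updates. Each block that it produces has between $2b-1$ and $5b$ entries. So every block, including an initial empty one, receives at least $b$ updates before it causes a repair. At any moment the number $\nu$ of repairs therefore satisfies $b\nu\le N+2\Delta\nu$. Hence $\nu\le2N/b$; in particular, the process terminates. A repair takes $O(b+(\Delta+1)\log n)$ time, including the searches needed by the updates it creates. This proves (b). The size bounds give $|\partial(u)|\le|A(u)|/b$, and then $\sum|A(u)|\le\sum|X(u)|+(\Delta/b)\sum|A(u)|$ completes (a).

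The first claim of (c) follows by searching $B$ and its two adjacent blocks. For the second claim, let $s$ be the left end of $B$. If $B$ contains a separator of $u'$ that is at most $x$, the largest such separator is the left end of the required block. Otherwise $u'$ has no separator in $[s,x]$. The required block is then the one that contains the copy of $s$ in $A(u')$, or the first block of $u'$ if $s=-\infty$.
\end{proof}

\head{Items.}
The \emph{main cascade} is built on $T$, with every edge taken in both directions and with $X(v)=C(v)$. Its parameter $b_0=\log^{O(1)}n$ is chosen at the end of this section. We denote its augmented catalogs by $AC(v)$. The separators of each node are also stored in a predecessor structure with query time $t(n)$.

We keep the separators of all nodes in one list sorted by value, with ties broken arbitrarily. They receive strictly increasing integer \emph{labels} in $[0,2^W)$. Such labels can be maintained with $O(\log^2n)$ amortized time and label changes per update of the list~\cite{IKR81}.

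The label of a separator of $v$ is called an \emph{item} of $v$. The item is \emph{live} if the block that ends at this separator contains an element of $C(v)$, and \emph{dead} otherwise. Let $S(v)$ be the set of items of $v$, and let $M(v)$ be the set of live items. A change from dead to live or back is a \emph{switch}. Items are created and removed rarely, but every update of a catalog may cause a switch.

All remaining structures store integers from $[0,2^W)$. A \emph{cell} of height $j$, $0\le j\le W$, is an interval $[i2^j,(i+1)2^j)$ in this range. The cells form a binary tree under inclusion. We write $z_j(p)$ for the cell of height $j$ that contains $p$.

\head{Samples.}
We divide each $M(v)$ into \emph{buckets}. These are the blocks of a cascade without edges, with $X(v)=M(v)$ and parameter $K$. Let $F(v)$ be the set of separators between the buckets of $v$.

Next we build a cascade with $X(v)=F(v)$ and parameter $b_1$, whose edges lead from each node to its children in the same cluster. Let $P(v)\supseteq F(v)$ be the set of values in the augmented catalog of $v$ in this cascade. For a cell $z$, let $n_v(z)=|P(v)\cap z|$, and let $c_v(z)$ be the least integer $c\ge0$ with $n_v(z)<D^c$. In particular, $c_v(z)=0$ exactly when $z$ contains no point of $P(v)$. An interval $I$ is \emph{sparse} for $v$ if $|F(v)\cap I|\le2$.

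\begin{property}\label{prop:sample}
(a) If $u$ is a child of $v$ in the same cluster, then $c_v(z)\le c_u(z)+1$ for every cell $z$.
(b) If $I$ is sparse for $v$ and for all ancestors of $v$ in its cluster, then $|P(v)\cap I|\le3$.
\end{property}
\begin{proof}
Blocks and entries here refer to the cascade that defines $P$. All separators of $v$ belong to $P(u)$, so $z$ meets at most $n_u(z)+1$ blocks of $v$. Each has at most $6b_1$ entries. Hence $n_v(z)+1\le D(n_u(z)+1)$, which gives (a).

For (b) we show, going down from the root of the cluster, that each node has at most three entries in $I$. The root has at most two. A node with at most three entries in $I$ has at most one separator in $I$, because two separators would enclose at least $b_1>3$ entries. Its child therefore has at most $2+1$ entries in $I$.
\end{proof}

\head{Rulers.}
Consider the graph whose vertices are the triples $(v,z,c)$, where $v$ is a node, $z$ is a cell, and $0\le c\le\delta$. The vertex $(v,z,c)$ is joined in both directions to $(v,z,c\pm1)$, where these exist, and to $(u,z,c)$ for every neighbor $u$ of $v$. Let $X(v,z,c)$ consist of the $\min(D^c,n_v(z))$ smallest points of $P(v)\cap z$.

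We build a cascade on this graph with $\Delta=d+2$ and parameter $b_2=2\Delta D$. Its augmented catalogs $R(v,z,c)$ are the \emph{rulers}. Only non-empty rulers are stored; updates find them in a balanced tree indexed by the triples.

For each $z$ and $c$, select the $2D\,n_v(z)$ smallest entries of $R(v,z,c)$, or all entries if there are fewer. Let $L(v)$ be the set of all values selected for $v$. Selecting a prefix in this way ensures that a change of $n_v(z)$ by one has a small effect on $L(v)$.

\begin{property}\label{prop:ruler}
(a) The ruler $R(v,z,c)$ lies in $z$ and has at most $2D^c$ entries.
(b) If $c=c_v(z)$ and $1\le c\le\delta$, then $P(v)\cap z\subseteq R(v,z,c)\subseteq L(v)$ as sets of values.
(c) A cell that contains no point of $P(v)$ contains at most $4WD^{\delta}$ points of $L(v)$.
\end{property}
\begin{proof}
Values are copied only between triples with the same cell, so $R(v,z,c)$ lies in $z$. Let $\rho$ be the maximum of $|R(v,z,c)|/D^c$ over all triples, and consider a triple that attains it. By Lemma~\ref{lem:cascade}(a), each of its neighbors has at most $\rho D^{c+1}/b_2$ separators. Hence
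\[
\rho D^c\le D^c+\Delta\rho D^{c+1}/b_2=D^c+\rho D^c/2 ,
\]
and $\rho\le2$.

In (b) we have $D^{c-1}\le n_v(z)<D^c$. The second inequality gives $X(v,z,c)=P(v)\cap z$. The first gives $2D\,n_v(z)\ge2D^c$, so the whole ruler is selected.

For (c), let $z'$ be a cell with $n_v(z')=0$. A ruler $R(v,z,c)$ contributes to $L(v)\cap z'$ only if $z$ meets $z'$ and $n_v(z)>0$. Then $z$ is one of the at most $W$ proper ancestors of $z'$. Each of them contributes at most $\sum_{c\le\delta}2D^c\le4D^\delta$ points.
\end{proof}

\head{Tries.}
To reach the data of a cell without hashing, we use one more cascade. It is built on $T$ with edges in both directions, with parameter $b_1$ and $X(v)=S(v)\cup P(v)\cup L(v)$. Let $Y(v)$ be the set of values in its augmented catalog of $v$. The sets $F(v)$, $P(v)$, $L(v)$, and $Y(v)$ are kept in sorted linked lists.

The node $v$ has a \emph{record} for every cell $z$ that meets $Y(v)$. Records are linked to their parents and children. For each of the four sets, the record of $z$ stores the number of its points in $z$ and pointers to the smallest and the largest of them. It also stores $c_v(z)$. If $n_v(z)>0$, it points to the first block of $R(v,z,c)$ for every $c$. Each point of $Y(v)$ has an array of pointers to the $W+1$ records of the cells that contain it. A \emph{finger} for $p$ in $v$ is a pointer to a point of $Y(v)$ such that no point of $Y(v)$ lies strictly between it and $p$; the finger is null if $Y(v)$ is empty.

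Let $I=[a,y]$ with $a<y$, and let $Z$ be the lowest cell that contains $I$. The \emph{halves} of $I$ are its intersections with the two children of $Z$. The \emph{anchor} of the left half is its last point, and the anchor of the right half is its first point. If $a=y$, the only half is $I$ itself, with anchor $y$.

\begin{lemma}\label{lem:trie}
Given an item $y$ of some node of a path $\pi$, we can find fingers for $y$ in all nodes of $\pi$ in $O(|\pi|)$ time. Given a finger for any point $y$ in $v$, we can find:
\begin{enumerate}
\item[(a)] in $O(1)$ time, the record of $z_j(y)$ for a given $j$, if it exists;
\item[(b)] in $O(\delta)$ time, for $Q\in\{F(v),P(v),L(v)\}$, the lowest cell that contains $y$ and meets $Q$, and the predecessor and the successor of $y$ in $Q$;
\item[(c)] in $O(1)$ time, for an interval $I=[a,y]$, fingers for its anchors and whether $I$ is sparse for $v$.
\end{enumerate}
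\end{lemma}
\begin{proof}
An item is an entry of the last cascade, so the first claim follows from Lemma~\ref{lem:cascade}(c). The cell $z_j(y)$ meets $Y(v)$ exactly when it contains the predecessor or the successor of $y$ in $Y(v)$. The array of that point gives (a).

For (b) we use binary search on the height, as in~\cite{W83}. In the lowest cell that meets $Q$, the smallest or the largest point of $Q$ is the successor or the predecessor of $y$.

For (c) we may assume $a<y$. We access the cell $Z$ by (a). If it has no record, then $I$ is sparse and the finger for $y$ serves both anchors. Otherwise the largest point of $Y(v)$ in the left child, or the smallest one in the right child, is a finger for both anchors. Likewise, if $F(v)\cap I$ is non-empty, it contains the largest point of $F(v)$ in the left child or the smallest one in the right child. From that point, $O(1)$ steps in the list $F(v)$ decide whether $I$ is sparse.
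\end{proof}

\head{Witnesses.}
Fix a node $v$, and let $Q$ be $F=F(v)$ or $P=P(v)$. The points of $Q$ cut the line into half-open \emph{$Q$-gaps}. The $F$-gaps are the buckets, and every $P$-gap lies inside a bucket. A cell is \emph{$Q$-free} if it contains no point of $Q$.

For $j\ge1$ let $\nxt(j)=j+2^i$, where $2^i$ is the largest power of two that divides $j$. If $j<W$, then $\nxt(j)\le W$. A $Q$-free cell of height $j\ge1$ is \emph{$Q$-exposed} if $j=W$, or if its ancestor of height $\nxt(j)$ is not $Q$-free. This choice of heights is an adaptation of the scheme of~\cite{MPP05}.

A $P$-free cell $z$ that meets $L(v)$ has \emph{rank} $\lfloor\log_D|L(v)\cap z|\rfloor$; other cells have no rank. A \emph{group} is a maximal set of cells of equal rank that is connected in the tree of cells. The highest cell of a group is its \emph{top cell}. Every cell with a rank stores a pointer to the top cell of its group.

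The $P$-gaps, the $F$-exposed cells, the $P$-exposed cells, and the top cells are the \emph{watched intervals} of $v$. Each of them lies inside one bucket. A watched interval stores a pointer to the smallest live item of $v$ that it contains, called its \emph{witness}; the pointer is null if there is no such item. A record has a separate witness field for each of the three roles of its cell. A cell without a record contains no items and needs no witness.

\begin{property}\label{prop:watch}
An item of $v$ lies in $O(\delta)$ watched intervals of $v$, and they can be found in $O(\delta)$ time. A group has at most $D(W+1)$ cells.
\end{property}
\begin{proof}
An item $e$ is a finger for itself. Lemma~\ref{lem:trie}(b) gives its $Q$-gap and the largest height $f$ at which $z_f(e)$ is $Q$-free, if there is one. The cell $z_j(e)$, $j\ge 1$, is $Q$-exposed exactly when $j\le f<\nxt(j)$. If $2^i$ is the largest power of two dividing such a $j$, then $j=2^i\lfloor f/2^i\rfloor$. So there are at most $\delta+1$ such heights, and they can be computed from $f$.

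The cells that contain $e$ and have a rank occupy consecutive heights, and their ranks do not decrease upwards. By Property~\ref{prop:ruler}(c), a rank is at most $\delta+\log_D(4W)=O(\delta)$. Hence $e$ lies in $O(\delta)$ top cells. To list them, we start in the lowest cell that contains $e$ and meets $L(v)$. As long as the current cell has a rank, we move to its top cell and then to the parent of that cell.

In a group of rank $i$, the cells that have no child in the group are pairwise disjoint. Each contains at least $D^i$ points of $L(v)$, while the top cell contains fewer than $D^{i+1}$. So there are fewer than $D$ such cells, and every cell of the group is one of them or an ancestor of one.
\end{proof}

\head{Searching in a Cluster.}
Let $I=[a,y]$ be an interval of labels. To \emph{solve} a node $v$ means to find the largest live item of $v$ in $I$, or to establish that there is none. Part (c) of the next lemma is the central step of the paper.

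\begin{lemma}\label{lem:cluster}
Let $\sigma$ be a vertical path inside one cluster, and suppose that fingers for $y$ are known in all its nodes. All nodes of $\sigma$ can be solved
\begin{enumerate}
\item[(a)] in $O(\delta^2)$ time;
\item[(b)] in $O(\delta+|\sigma|\log\delta)$ time if $I$ is sparse for all nodes of $\sigma$;
\item[(c)] in $O(\delta)$ time if $I$ is sparse for all nodes of $\sigma$ and $\sigma$ ends in the root of the cluster.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we find the bucket of $y$ in each node by Lemma~\ref{lem:trie}(b), and search this bucket and the preceding one.

From now on $I$ is sparse, so it meets at most three buckets of a node $v\in\sigma$. Once one of them is known, $v$ is solved in $O(1)$ time. We treat the halves of $I$ separately. For a half $J$, it suffices either to solve $v$ or to establish that $J$ contains no live item of $v$. If the latter happens for every half, then $v$ is solved as well.

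Let $m$ be the anchor of $J$. By Lemma~\ref{lem:trie}, the record of any cell containing $m$ is accessible in $O(1)$ time in every node of $\sigma$. Let $\beta$ be the largest height with $z_\beta(m)\subseteq J$. The half $J$ is a prefix or a suffix of a cell of height less than $W$, and $m$ is their common end. Hence $\beta<W$ and $J\subseteq z_{\beta+1}(m)$. Define
\[
j_0=\beta,\qquad j_1=\beta+1,\qquad j_{i+1}=\nxt(j_i)\quad\text{for }i\ge1,
\]
and stop when $j_r=W$. Each application of $\nxt$ increases the largest power of two that divides the height, so $1\le r\le\delta+1$. Put $Z_i=z_{j_i}(m)$. Then
\[
Z_0\subseteq J\subseteq Z_1\subset Z_2\subset\dots\subset Z_r .
\]
We can finish a node $v$ in $O(1)$ time by either of two rules.

\emph{Rule 1: we know a watched cell of $v$ that contains $J$.}
If it has no witness, $J$ contains no live item of $v$. Otherwise the bucket of the witness contains the whole cell and therefore meets $I$.

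\emph{Rule 2: for $Q=F(v)$ or $Q=P(v)$ we have $|Q\cap I|\le3$, and we know a height $h\ge\beta+1$ such that $z_h(m)$ is not $Q$-free, while $h=\beta+1$ or $z_{h-1}(m)$ is $Q$-free.}
If $z_{h-1}(m)$ is not $Q$-free, then it equals $Z_0$, and its record gives a point of $Q$ in $I$. Otherwise the smallest or the largest point of $Q$ in $z_h(m)$ is an end of the $Q$-gap that contains $m$. In both cases we obtain a $Q$-gap that meets $I$. If $Q=F(v)$, this gap is a bucket. If $Q=P(v)$, we read the witnesses of the at most four gaps that meet $I$. Either they are all null, and $I$ contains no live item of $v$, or one of them leads to a bucket that meets $I$.

To prove (b), take $Q=F(v)$ in each node $v$. If $Z_1$ is not $Q$-free, Rule~2 applies with $h=\beta+1$. Otherwise we find, by binary search in $O(\log\delta)$ time, the largest $i\ge1$ for which $Z_i$ is $Q$-free. This cell is $Q$-exposed, and Rule~1 applies.

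To prove (c), note that $|P(v)\cap I|\le3$ for all $v\in\sigma$ by Property~\ref{prop:sample}(b). We visit the nodes of $\sigma$ from the bottom up and maintain two integers $i$ and $\gamma$, both initially $0$. After a node $u$ has been processed, the following invariant holds:
\begin{quote}
$\gamma=c_u(Z_i)$, and if $\gamma>0$, we know the block of $R(u,Z_i,\gamma)$ that contains $m$.
\end{quote}
Let $v$ be the next node. Below, ``free'' means $P(v)$-free.

\emph{Case 1: $Z_i$ is free.}
We increment $i$ as long as $i<r$ and $Z_{i+1}$ is free. If afterwards $i=0$, then $Z_1$ is not free, and Rule~2 applies with $h=\beta+1$. If $i\ge1$, then $Z_i$ is $P(v)$-exposed, and Rule~1 applies. Setting $\gamma=0$ restores the invariant.

\emph{Case 2: $Z_i$ is not free.}
We leave $i$ unchanged. Let $\gamma'=c_v(Z_i)\ge1$. We claim that $\gamma'\le\gamma+1$. For the first node of $\sigma$ this holds because $n_v(Z_0)\le3<D$. For later nodes it follows from Property~\ref{prop:sample}(a). Since $\gamma$ thus grows by at most one per node, $\gamma'\le|\sigma|\le\delta$, and the ruler $R=R(v,Z_i,\gamma')$ is defined.

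We locate $m$ in $R$ as follows. If $\gamma>0$, we step from $(u,Z_i,\gamma)$ to $(v,Z_i,\gamma)$ by Lemma~\ref{lem:cascade}(c). If $\gamma=0$, we start directly in $(v,Z_i,0)$, which has only one block by Property~\ref{prop:ruler}(a). We then change the third coordinate, one unit per step, until it equals $\gamma'$. The record of $Z_i$ in $v$ provides all the first blocks that are needed. This takes $O(1+|\gamma'-\gamma|)$ time. We set $\gamma=\gamma'$.

From the predecessor and the successor of $m$ in $R$ we compute, with a most-significant-bit operation, the least height $g$ such that $z_g(m)$ meets $R$. Since $R$ is non-empty and lies in $Z_i$, we have $g\le j_i$. Let $h=\max(g,\beta+1)$. The cell $z_h(m)$ contains $J$, and by Property~\ref{prop:ruler}(b) it meets $L(v)$. If it is free, it has a rank, and Rule~1 applies to its top cell. If it is not free, Rule~2 applies. Indeed, if $h>\beta+1$, then $h=g$. The cell $z_{h-1}(m)$ then lies in $Z_i$ and misses $R\supseteq P(v)\cap Z_i$, so it is free.

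It remains to add up the costs. The index $i$ never decreases, so it is incremented at most $r$ times. The number $\gamma$ starts at $0$, stays non-negative, and grows by at most one per node. Hence the absolute values of its changes sum to at most $2|\sigma|$. The total time is $O(r+|\sigma|)=O(\delta)$.
\end{proof}

\head{Search Procedure.}
We need an interval that is sparse for the whole path and is still long enough to determine the answer. To find it we use the following bound, which is due to Gao et al.~\cite{GGKLS}. We include a proof that also accounts for the running time.

\begin{lemma}\label{lem:min}
Suppose that each of $q$ unknown integers in $[0,2^\ell)$ can be compared with a chosen value in $O(1)$ time. Then their minimum can be computed in $O(q+\ell)$ time.
\end{lemma}
\begin{proof}
We keep a set of candidates that includes a minimal number, and a dyadic interval $E_0$ that contains the minimum. While $|E_0|>1$, we perform the following round. It builds a stack $(e_1,E_1),\dots,(e_s,E_s)$, initially empty, where $E_i$ is one of the two halves of $E_{i-1}$ and $e_i\in E_i$ is a candidate.

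For each candidate $e$, we first pop and discard the top pair as long as $e<\min E_s$. If now $e>\max E_s$ or $|E_s|=1$, we discard $e$. Otherwise we push $e$ together with the half of $E_s$ that contains it. A candidate is discarded only if it is not minimal or another remaining candidate is no larger.

Next, for $i=1,2,\dots$ while $i<s$, we pop and discard the top pair as long as $e_i<\min E_s$. Popping does not increase $\min E_s$. So at the end all remaining candidates are at least $\min E_s$, and $e_s\in E_s$. Hence $E_s$ contains the minimum, and it becomes the new $E_0$.

A round takes time linear in its number of candidates. It leaves $s\ge1$ candidates and shortens $E_0$ by the factor $2^s$. All rounds after the first therefore have at most $\ell$ candidates in total.
\end{proof}

Let $x$ be the query key and let $\pi$ be a vertical path. We collect candidates for the answer in three steps and return the largest one.

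\emph{Step 1.} We locate $x$ in the main cascade at the first node of $\pi$ in $O(t(n))$ time, and at all other nodes by Lemma~\ref{lem:cascade}(c). In each node $v$, the predecessor of $x$ among the elements of $C(v)$ in this block is a candidate. If all these blocks begin at $-\infty$, we stop. Otherwise let $y$ be the largest label of their left ends. A separator of a node of $\pi$ is at most $x$ if and only if its label is at most $y$. We compute fingers for $y$ in all nodes of $\pi$.

\emph{Step 2.} For $v\in\pi$, let $a_v$ be the second largest point of $F(v)\cap[0,y]$, if there is one. Let $a$ be the largest $a_v$, or $a=0$ if no $a_v$ exists. The interval $I=[a,y]$ is sparse for every node of $\pi$. If $a>0$, it contains a whole bucket of some node of $\pi$, and hence at least $K\ge2$ live items of that node.

To compute $a$, let $\eta_v$ be the least $j$ with $a_v\in z_j(y)$, and let $\eta_v=W+1$ if $a_v$ does not exist. We have $\eta_v\le j\le W$ exactly when $z_j(y)$ meets $F(v)$ and the smallest point of $F(v)\cap z_j(y)$ is followed in $F(v)$ by a point that is at most $y$. This is tested in $O(1)$ time. By Lemma~\ref{lem:min}, we find $\eta=\min_v\eta_v$ in $O(|\pi|+\delta)$ time.

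If $\eta=W+1$, then $a=0$. Otherwise $a$ is attained in a node with $\eta_v=\eta$. In such a node, $a_v$ lies in the left child of $z_\eta(y)$ and $y$ lies in the right child. So $a_v$ is one of the two largest points of $F(v)$ in the left child, and we find it in $O(1)$ time.

\emph{Step 3.} We cut $\pi$ at the borders of clusters into $O(1+|\pi|/\delta)$ pieces and solve all nodes by Lemma~\ref{lem:cluster}. Part (c) applies to every piece except possibly the highest one. If the highest piece does not end in the root of a cluster, we use part (b) for it. For each item found in a node $v$, the largest element of $C(v)$ in the block that ends at its separator is a candidate.

Every candidate belongs to a catalog on $\pi$ and is at most $x$. Conversely, let $p\in C(v)$ be the correct answer. If $p$ and $x$ lie in the same block of $v$, then $p$ is found in Step~1. Otherwise the block of $p$ ends at a separator $s$ with $p<s\le x$. The label of $s$ is the largest live item of $v$ that is at most $y$. So $p$ is found in Step~3 unless this label is less than $a$. In that case $a>0$, and some $u\in\pi$ has two live items in $I$. Their separators satisfy $s\le s_1<s_2\le x$. The block of $u$ that ends at $s_2$ then contains an element of $C(u)$ in $[s_1,x]$. This element exceeds $p$, a contradiction.

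The query time is $O(t(n)+|\pi|+\tau(\pi))$, where
\[
\tau(\pi)=\begin{cases}0&\text{if $\pi$ contains the root of $T$,}\\
\min(|\pi|,\log\log n)\cdot\log\log\log n&\text{otherwise.}\end{cases}
\]
An arbitrary simple path is the union of two vertical paths that end in its highest node, so the same bound holds for it.

\head{Space Usage and Updates.}
We first analyze the \emph{label structure}, which consists of the buckets, samples, rulers, tries, and witnesses.

\begin{lemma}\label{lem:update}
Starting with no items, the label structure processes $N_1$ switches and $N_2$ insertions and deletions of dead items in $O(\delta N_1+DW^2N_2)$ time. It occupies $O(|T|+W^2\delta^2\sum_v|S(v)|)$ words.
\end{lemma}
\begin{proof}
To switch an item $e$ of $v$, we find its bucket by Lemma~\ref{lem:trie}(b) and insert or delete $e$ there. We then visit the watched intervals that contain $e$. If $e$ became live, it replaces every witness that is null or larger than $e$. If $e$ died and was a witness, it is replaced by the next live item of its bucket when that item lies in the interval, and by null otherwise. By Property~\ref{prop:watch}, this takes $O(\delta)$ time.

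After each operation we bring the sets $F$, $P$, $R$, $L$, and $Y$ up to date, in this order. Each of them depends only on the items and on the sets before it. Then we correct the records and the witnesses. We bound the cost of this work over the whole sequence.

\emph{Sets.} By Lemma~\ref{lem:cascade}(b), the buckets are maintained in $O(N_1)$ time, and the sets $F(v)$ and $P(v)$ undergo $O(N_1/K)$ changes. A change of $P(v)$ affects $W+1$ cells $z$, and causes at most two updates of each corresponding set $X(v,z,c)$. So the rulers undergo $O(W\delta N_1/K)$ updates. An update of a ruler changes its selected prefix by at most two entries. A change of $n_v(z)$ by one changes the selected prefix of each $R(v,z,c)$ by at most $2D$ entries. Hence the sets $L(v)$ undergo $O(DW\delta N_1/K)$ changes. Applying Lemma~\ref{lem:cascade}(b) to the cascade that defines $Y$, we see that the total number of changes in the five families is
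\[
N^*=O(DW\delta N_1/K+N_2).
\]
We keep these sets in balanced trees with subtree sizes, and store a counter with every value that can have several origins. Each change is then computed and carried out in $O(\log n)=O(W)$ amortized time. The pointers from records to rulers are maintained within the same total time $O(WN^*)$.

\emph{Records and top cells.} A change at a point $p$ affects the counts, extreme points, and ranks of only the $W+1$ cells that contain $p$. Every new or modified group contains one of these cells or a child of one. We traverse these $O(W)$ groups, reset their pointers, and compute the witness of each top cell by an $O(\log n)$ time search in $M(v)$. By Property~\ref{prop:watch}, this costs $O(DW^2)$ per change. Since $K=D^2W^3$, the total is
\[
O(DW^2N^*)=O(\delta N_1+DW^2N_2).
\]

\emph{Gaps and exposed cells.} Let $Q$ be $F(v)$ or $P(v)$. A change of $Q$ destroys and creates $O(1)$ gaps. Both before and after the operation, every gap contains $O(K)$ live items. A $Q$-free cell lies in one gap, and whether it is exposed depends only on the ends of that gap. We keep the field for the $Q$-exposed role null in every cell that is not $Q$-exposed. Therefore a cell without live items needs no work when it becomes exposed.

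For each live item of a destroyed gap, we erase this field in the $O(\delta)$ formerly exposed cells that contain the item. Then we scan the live items of each new gap from right to left, and write each of them into the gap and into its exposed cells. This costs $O(K\delta)$ per change of $Q$, and $O(\delta N_1)$ in total.

\emph{Space.} Put $s=\sum_v|S(v)|$. By Lemma~\ref{lem:cascade}(a), the sets $F(v)$ and $P(v)$ have total size $O(s)$. A point of $P(v)$ belongs to $O(W\delta)$ sets $X(v,z,c)$. So the rulers and the sets $L(v)$ and $Y(v)$ have total size $O(W\delta s)$. A point of $Y(v)$ accounts for $O(W)$ records of $O(\delta)$ words each.
\end{proof}

Now consider $N$ updates of the catalogs. A deletion receives a pointer to the element, and thereby its block. An insertion of $x$ into $C(v)$ receives the predecessor of $x$ in $AC(v)$. Then $x$ lies in the block of this entry or in the next block; if there is no predecessor, it lies in the first block.

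An update directly causes at most one switch. The main cascade performs $O(N/b_0)$ repairs. Each repair inserts, deletes, or switches $O(1)$ items, makes $O(1)$ updates of a predecessor structure, and causes $O(\log^2n)$ amortized label changes. To change labels, we make the affected items dead, delete them, insert them with their new labels, and restore their status. By Lemma~\ref{lem:update}, all this costs $\log^{O(1)}n$ amortized time per repair, with an exponent that does not depend on $b_0$. Also, there are $O(n/b_0)$ items at any time.

We choose $b_0$ as a sufficiently large power of $\log n$. Then the repairs take $O(N)$ time in total, and the label structure uses $O(n)$ words. The amortized update time is $O(\delta)=O(\log\log n)$.

Finally, we rebuild the structure with new parameters after $n/2$ updates, where $n$ is the size at the previous rebuilding. We insert the catalogs one after another, each in increasing order. The block of an element is found by moving to the right from the block of the preceding element, so every separator is passed at most once. The rebuilding takes $O(n\log\log n)$ time and does not affect the amortized bound. We have proved the following.

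\begin{theorem}\label{thm:search}
Let $T$ be a tree of degree $\log^{O(1)}n$ with a catalog in every node. There is an $O(n)$ space data structure that answers a multiple catalog searching query on a node-to-root path $\pi$ in $O(t(n)+|\pi|)$ time, and on any simple path in $O(t(n)+|\pi|+\tau(\pi))$ time. Given the position of $x$ in $AC(v)$, it inserts $x$ into $C(v)$ or deletes $x$ from $C(v)$ in $O(\log\log n)$ amortized time. The position can be found in $O(t(n))$ time.
\end{theorem}

\subsection{Multiple Catalog Reporting}
For a reporting query the interval of labels is prescribed, and it need not be sparse. When it is not, the output is large enough to pay for a slower search.

\begin{theorem}\label{thm:report}
The data structure of Theorem~\ref{thm:search} answers a multiple catalog reporting query on a node-to-root path $\pi$ in $O(t(n)+|\pi|+k)$ time, and on any simple path in $O(t(n)+|\pi|+\tau(\pi)+k)$ time.
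\end{theorem}
\begin{proof}
Again it suffices to treat vertical paths; the node shared by two such paths is reported only once. We locate $x_1$ and $x_2$ in the main cascade in all nodes of $\pi$. In each node we first report the relevant elements of the block that contains $x_2$. All other relevant blocks end at a separator in $(x_1,x_2]$.

Let $a$ be the smallest label of a right end of a block containing $x_1$, and let $y$ be the largest label of a left end of a block containing $x_2$, both taken over the nodes of $\pi$. If one of them does not exist or $a>y$, we are done. Otherwise a separator of a node of $\pi$ lies in $(x_1,x_2]$ if and only if its label lies in $I=[a,y]$.

Once a node $v$ is solved, we list its live items in $I$ from right to left, in $O(1)$ time each, using the buckets. We report the relevant elements of their blocks in $O(1)$ time per element. All of these blocks but at most one lie inside $[x_1,x_2]$, and each such block contributes to the output. So this stage takes $O(|\pi|+k)$ time.

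To solve the nodes, we cut $\pi$ into pieces as before, and test in each node whether $I$ is sparse by Lemma~\ref{lem:trie}(c). If $I$ is sparse for all nodes of a piece, we proceed as in Step~3 of the search procedure. Otherwise $I$ contains two whole buckets of some node of the piece. That node contributes at least $2K-1\ge\delta^2$ elements to the output, and these pay for solving the piece by Lemma~\ref{lem:cluster}(a).
\end{proof}

\section{Trees of Arbitrary Degree}
A standard weight-balanced expansion of the nodes removes the restriction on the degree.

\begin{theorem}\label{thm:degree}
For every tree $T$ there is an $O(n)$ space data structure that answers multiple catalog searching queries on any simple path $\pi$ in $O(\log n/\log\log n+|\pi|)$ time, and reporting queries in $O(k)$ additional time. Updates are supported as in Theorem~\ref{thm:search}.
\end{theorem}
\begin{proof}
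Let $r=\max(2,\lceil\log|T|\rceil)$, and let $s(v)$ be the number of nodes in the subtree of $v$. For a child $u$ of $v$ put $\ell(u)=\lceil\log_r(s(v)/s(u))\rceil\ge1$. The sum of $r^{-\ell(u)}$ over the children of $v$ is at most $1$. By Kraft's inequality there is a tree with root $v$ and out-degree at most $r$ whose leaves are the children of $v$, with $u$ at depth $\ell(u)$. We substitute this tree for the edges below $v$, and contract new nodes that have only one child. The new nodes get empty catalogs.

The resulting tree has $O(|T|)$ nodes and degree $O(\log n)$. Along a vertical path $\pi$ of $T$, the terms $\log_r(s(v)/s(u))$ telescope. So $\pi$ becomes a path of at most $|\pi|+\log_r|T|=|\pi|+O(\log n/\log\log n)$ nodes with the same non-empty catalogs. We apply Theorems~\ref{thm:search} and~\ref{thm:report} with any predecessor structure for which $t(n)=O(\log n/\log\log n)$; the term $\tau$ is then absorbed. A simple path of $T$ is again handled as two vertical paths.
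\end{proof}

\section{Applications}
{\bf Segments with Nested Projections.}
Fix a family of intervals in which any two intervals are nested or disjoint, and no point lies in more than $\lambda$ intervals. We maintain a set of horizontal segments whose projections on the $x$-axis belong to this family. Here $n$ counts both the intervals and the segments.

The intervals form a tree under inclusion, after we add a root that represents the whole line. We store the $y$-coordinate of each segment in the catalog of its projection. For a query abscissa, one predecessor search among the interval endpoints gives the smallest interval that contains it. The segments crossing the vertical line at this abscissa are exactly those stored on the path from that interval to the root.

By Theorem~\ref{thm:degree}, we can find the segment immediately below a query point in $O(\log n/\log\log n+\lambda)$ time. The $k$ segments that meet a vertical query segment are reported in $O(k)$ additional time. The space is linear. If the coordinates are polynomially bounded integers, a segment is inserted or deleted in $O(\log\log n)$ expected amortized time, including the search for its position.

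\end{document}
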